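\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\eqdef}{\overset{\rm def}{=}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Optimal Sobolev bounds for DNLS]{Optimal Sobolev bounds for the derivative nonlinear Schr\"odinger equation at every positive regularity}
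\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solutions of the derivative nonlinear Schr\"odinger equation on the real line are known to remain bounded in $H^s$, whatever their mass, but the published proofs do not tell how large the bound is. We show that, for every $s>0$, the largest factor by which the flow can amplify the $\dot H^s$ norm of a datum of mass at most $m$ is comparable to $(1+m)^{\max(s,\,2s-\frac12)}$. In particular, the $H^{\frac12}$ bound of Bahouri and Perelman holds in the optimal form $\|u(t)\|_{H^{1/2}}\le C(1+\|u_0\|_{L^2})\|u_0\|_{H^{1/2}}$. We also prove that $\|u\|_{\dot H^s}^2+\|u\|_{L^{4s+2}}^{4s+2}$ is conserved up to a factor independent of the mass if and only if $s<\frac14$. The proof rests on a conserved quantity which is nonnegative and almost additive when the potential is cut into pieces.
\end{abstract}

\maketitle
\tableofcontents

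\section{Introduction}

We are concerned with the size of the solutions to the derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{dnls}
iu_t+u_{xx}=-i\partial_x(|u|^2u),\qquad u|_{t=0}=u_0,\qquad x\in\R .
\end{equation}
This model for Alfv\'en waves in a plasma goes back to \cite{MOMT,Mj}, and its complete integrability to Kaup and Newell \cite{KN}. The first of its conservation laws is the mass
$$M(u)\eqdef\int_\R|u|^2dx .$$
The equation is invariant under the scaling
\begin{equation}\label{scaling}
u(t,x)\longmapsto u_\kappa(t,x)\eqdef\sqrt\kappa\,u(\kappa^2t,\kappa x),\qquad\kappa>0,
\end{equation}
which preserves the mass and multiplies the $\dot H^s$ norm by $\kappa^s$.

Local well-posedness in $H^s(\R)$, $s\ge\frac12$, is due to Takaoka \cite{Ta}. The polynomial conservation laws are coercive only when the mass is small enough. They led to global existence for $M(u_0)<2\pi$ in the work of Hayashi and Ozawa \cite{HO}, and for $M(u_0)<4\pi$ in those of Wu \cite{Wu} and Guo and Wu \cite{GW}. Large data in weighted spaces were treated through inverse scattering by Jenkins, Liu, Perry and Sulem \cite{JLPS2}. Bahouri and Perelman \cite{BP} then proved that every $u_0\in H^{\frac12}(\R)$ generates a global solution and that
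\begin{equation}\label{BPbound}
\sup_{t\in\R}\|u(t)\|_{H^{1/2}}<\infty .
\end{equation}

Several developments followed. Harrop-Griffiths, Killip and Vi\c san \cite{HKV} showed that the flow preserves equicontinuity in $L^2$. Combined with \cite{KNV}, this gives $H^s$ bounds for $0<s<\frac12$, which had been obtained for small mass by Klaus and Schippa \cite{KS}. Bahouri, Leslie and Perelman \cite{BLP} proved $H^s$ bounds for all $s\ge\frac12$. Harrop-Griffiths, Killip, Ntekoume and Vi\c san \cite{HKNV} proved that the flow on the Schwartz class extends to a continuous flow on $L^2(\R)$; by a solution we shall always mean a trajectory of this flow. For the periodic problem, we refer to the recent article \cite{BP2}.

In view of \eqref{scaling}, the a priori bounds of \cite{HKV,BLP} amount to the finiteness, for all $s,m>0$, of the amplification factor
$$K_s(m)\eqdef\sup\Big\{\frac{\|u(t)\|_{\dot H^s}}{\|u_0\|_{\dot H^s}}\ :\ t\in\R,\ u_0\in H^s(\R),\ 0<M(u_0)\le m\Big\}.$$
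These works give no rate of growth in $m$. The bound \eqref{BPbound} is obtained by contradiction, and the determinant estimates behind \cite{BP,HKV} carry constants which are exponential in the mass or worse.

Our aim is to determine $K_s(m)$ for every $s>0$. We set
$$\beta(s)\eqdef\max\Big(s,\,2s-\frac12\Big),\qquad\sigma(s)\eqdef\min\Big(\frac{s}{2s+1},\,\frac14\Big).$$

\begin{theorem}\label{th1}
Let $s>0$ and $\sigma=\sigma(s)$. For any $u_0\in H^s(\R)$, the solution of \eqref{dnls} satisfies
\begin{equation}\label{main}
\sup_{t\in\R}\|u(t)\|_{\dot H^s}\le C_s\Big(\|u_0\|_{\dot H^s}+\|u_0\|_{\dot H^\sigma}^{s/\sigma}\Big),
\end{equation}
where $C_s$ depends only on $s$. Moreover, for all $m>0$,
\begin{equation}\label{sharp}
C_s^{-1}(1+m)^{\beta(s)}\le K_s(m)\le C_s(1+m)^{\beta(s)} .
\end{equation}
\end{theorem}

\begin{remark}
For $s=\frac12$, the theorem turns \eqref{BPbound} into
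$$\sup_{t\in\R}\|u(t)\|_{H^{1/2}}\le C\big(1+\|u_0\|_{L^2}\big)\|u_0\|_{H^{1/2}},$$
and the factor $1+\|u_0\|_{L^2}$ cannot be improved. This regularity separates two regimes. The exponent $s$ is attained by a large bump which carries no soliton and disperses. The exponent $2s-\frac12$ is attained by many solitons colliding at one point.
\end{remark}

At low regularity, the dependence on the mass disappears if the density $|u|^2$ is treated as a frequency. For $0<R\le\infty$, let
$$X_{s,R}(u)\eqdef\int_\R\min(|p|,R)^{2s}|\hat u(p)|^2dp+\int_\R\min(|u|^2,R)^{2s}|u|^2dx,$$
and write $X_s(u)=X_{s,\infty}(u)=\|u\|_{\dot H^s}^2+\|u\|_{L^{4s+2}}^{4s+2}$.\begin{theorem}\label{th2}
Let $0<s<\frac14$. For any $u_0\in L^2(\R)$, any $0<R\le\infty$ and any $t\in\R$,
\begin{equation}\label{two}
C_s^{-1}X_{s,R}(u_0)\le X_{s,R}(u(t))\le C_s\,X_{s,R}(u_0).
\end{equation}
For every $s\ge\frac14$, the ratio $X_s(u(t))/X_s(u_0)$ is unbounded on the set of Schwartz solutions.
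\end{theorem}

\begin{remark}
As $R\to\infty$, $R^{-2s}X_{s,R}$ tends to zero uniformly on bounded equicontinuous subsets of $L^2$. Thus \eqref{two} is a quantitative form of the equicontinuity of orbits proved in \cite{HKV}, with constants independent of the mass.
\end{remark}

As in \cite{BP,HKV}, the information comes from the argument of the transmission coefficient. Those papers study it inside the upper half-plane and remove eigenvalues by B\"acklund transformations. We look at it on the negative half-line instead. There it is a rotation number, in the spirit of Johnson and Moser \cite{JM}, and is therefore additive up to a bounded error when the potential is cut. Our main observation is that its averages against arcsine laws are nonnegative. We also use the expansion of the perturbation determinant, as developed by Killip, Vi\c san and Zhang \cite{KVZ} and Koch and Tataru \cite{KT}, and for DNLS in \cite{KS,BP,BLP}. The upper bounds involve no compactness argument and do not rely on \eqref{BPbound}.

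The paper is organized as follows. Section~\ref{sec2} contains the results we need on the spectral problem. The upper bounds in both theorems are proved in Section~\ref{sec3}, except for an estimate at high regularity which is postponed to Appendix~\ref{app}. Section~\ref{sec4} is devoted to their optimality.

We use the unitary Fourier transform, and $D=-i\partial_x$. The operator norm on $L^2$ is denoted by $\|\cdot\|$, and the Schatten norms by $\|\cdot\|_q$; see \cite{Si} for these and for Fredholm determinants. We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if $A\lesssim B\lesssim A$. Constants may depend on $s$, but never on the mass.

\section{Preliminary results on the Kaup--Newell spectral problem}\label{sec2}

\subsection{An overview of the scattering coefficients}
The facts recalled here can be found in \cite{KN} and \cite[Section 2]{BP}. The spectral problem associated with \eqref{dnls} is
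\begin{equation}\label{KN}
\partial_x\psi=\big(-i\zeta\sigma_3+\lambda U\big)\psi,\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad U=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\quad\zeta=\lambda^2 .
\end{equation}
For $u\in L^1\cap L^2$ and $\im\zeta\ge0$, let $\psi$ be the Jost solution, which behaves like $e^{-i\zeta x}(1,0)$ at $-\infty$, and set
$$a_u(\zeta)\eqdef\lim_{x\to+\infty}e^{i\zeta x}\psi_1(x),\qquad\tilde a_u\eqdef e^{\frac i2M(u)}a_u .$$
The function $a_u$ is holomorphic in the upper half-plane $\C_+$, and jointly continuous in $(u,\zeta)$ up to the real axis. It is conserved by Schwartz solutions of \eqref{dnls}, and $a_{u_\kappa}(\zeta)=a_u(\zeta/\kappa)$. For real $\zeta$, the coefficient $b_u=\lim_{x\to+\infty}e^{-i\zeta x}\psi_2$ satisfies
\begin{equation}\label{unit}
|a_u|^2+\sgn(\zeta)|b_u|^2=1 .
\end{equation}

We denote by $\cP$ the set of functions $f\one_I$, where $f$ is smooth and $I$ is a bounded interval. For $u\in\cP$, the function $a_u$ is entire, and
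\begin{equation}\label{asym}
\tilde a_{\tau u}(\zeta)=1+O(|\zeta|^{-1}),\qquad\im\zeta\ge0,\quad|\zeta|\to\infty,
\end{equation}
uniformly in $0\le\tau\le1$. Indeed, on $I=[x_0,x_1]$ the substitution
$$\tilde\psi=\exp\Big(-\frac i2\sigma_3\int_x^{x_1}|u|^2\Big)\begin{pmatrix}1&0\\-\bar u&2i\lambda\end{pmatrix}\psi$$
turns \eqref{KN} into a Zakharov--Shabat system with smooth potentials independent of $\zeta$. Its propagator from $x_0$ to $x_1$ is $e^{-i\zeta|I|}\big({\rm diag}(1,e^{2i\zeta|I|})+O(|\zeta|^{-1})\big)$, and \eqref{asym} follows. Hence $a_u$ has finitely many zeros $\zeta_j$ in $\C_+$, which we repeat according to multiplicity, and
\begin{equation}\label{fact}
\tilde a_u(\zeta)=\prod_j\frac{\zeta-\zeta_j}{\zeta-\bar\zeta_j}\ \exp\Big(\frac1{i\pi}\int_\R\frac{\log|a_u(\xi)|}{\xi-\zeta}\,d\xi\Big),\qquad\zeta\in\C_+ .
\end{equation}
To $u\in\cP$ we attach the positive measure on $\C_+\cup\R$
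$$\mu_u\eqdef4\sum_j\arg(\zeta_j)\,\delta_{\zeta_j}+\frac2\pi\,\frac{\big|\log|a_u(\xi)|\big|}{|\xi|}\,d\xi,\qquad 0<\arg\zeta_j<\pi .$$

\subsection{The phase on the negative half-line}
By \eqref{unit}, $\tilde a_u(-r)\ne0$ for $r\ge0$. We define $\Theta_u(r)$ as the argument of $\tilde a_u(-r)$ which is continuous in $(u,r)\in(L^1\cap L^2)\times\R_+$ and vanishes for $u=0$. We also set $\gamma_u(r)=|b_u/a_u|(-r)$, so that
\begin{equation}\label{gamma}
\gamma_u(r)<1\qquad\text{and}\qquad\gamma_u(r)^2\le2\log|a_u(-r)| .
\end{equation}
By a \emph{cutting} of $u$ we mean a decomposition $u=u_1+\dots+u_n$ with $u_k=u\one_{J_k}$, where $J_1,\dots,J_n$ are consecutive intervals forming a partition of $\R$.

\begin{lemma}\label{lemcut}
For any $u\in L^1\cap L^2$ and any cutting of $u$, we have
\begin{gather}
\big|\Theta_u(r)-\tfrac12M(u)\big|\le\sqrt r\,\|u\|_{L^1},\label{short}\\
\Big|\Theta_u(r)-\sum_{k=1}^n\Theta_{u_k}(r)\Big|\le\frac\pi2\sum_{k=2}^n\gamma_{u_k}(r)\le\frac\pi2(n-1).\label{cut}
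\end{gather}
\end{lemma}

\begin{proof}
Take $\zeta=-r$ and $\lambda=i\sqrt r$. The function $\alpha(x)=e^{i\zeta x}\psi_1(x)$ is the coefficient $a$ of $u\one_{(-\infty,x)}$. Since $|\psi_2|\le|\psi_1|$, it satisfies $|\alpha'|\le\sqrt r\,|u||\alpha|$, whence \eqref{short}.

The transfer matrix across $\R$ is $\big(\begin{smallmatrix}a_u&\bar b_u\\b_u&\bar a_u\end{smallmatrix}\big)$. For a cutting $u=v+w$ into two pieces, these matrices multiply, so that
$$a_u=a_va_w(1+z),\qquad z=\frac{\bar b_w}{a_w}\,\frac{b_v}{a_v},\qquad|z|\le\gamma_w<1 .$$
The real part of $1+z$ stays positive when $u$ is deformed to $0$ along $\tau u$. Therefore $|\Theta_u-\Theta_v-\Theta_w|\le\arcsin\gamma_w\le\frac\pi2\gamma_w$, and \eqref{cut} follows by induction.
\end{proof}

Let $\omega_R$ be the arcsine law $\pi^{-1}(r(R-r))^{-1/2}dr$ on $[0,R]$. We introduce
\begin{equation}\label{defE}
\cQ_u(R)\eqdef\int\Theta_u\,d\omega_R,\qquad\cE_u(R)\eqdef R^{-\frac32}\int_0^R\cQ_u(\rho)\,\rho^{\frac12}d\rho .
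\end{equation}
Both quantities are continuous in $u\in L^1\cap L^2$ and are conserved by Schwartz solutions. Under \eqref{scaling}, $\cE_{u_\kappa}(R)=\cE_u(R/\kappa)$. The next lemma is the basis of the paper.

\begin{lemma}\label{lempos}
For $u\in\cP$ and $R>0$,
\begin{equation}\label{trace}
\cQ_u(R)=2\sum_j\int\arg(\zeta_j+r)\,d\omega_R(r)+\frac1\pi\int_{\R\setminus[-R,0]}\frac{\big|\log|a_u(\xi)|\big|}{\sqrt{\xi(\xi+R)}}\,d\xi .
\end{equation}
In particular,
\begin{equation}\label{tail}
\mu_u(\{|\zeta|>R\})\le4\,\cQ_u(R).
\end{equation}
For every $u\in L^1\cap L^2$, the function $\cQ_u$ is nonnegative and $R^{3/2}\cE_u(R)$ is nondecreasing.
\end{lemma}

\begin{proof}
By \eqref{asym} and the continuity in $\tau$, $\Theta_u(r)\to0$ as $r\to\infty$. Hence \eqref{fact} gives
$$\Theta_u(r)=2\sum_j\arg(\zeta_j+r)-\frac1\pi\,{\rm p.v.}\!\int_\R\frac{\log|a_u(\xi)|}{\xi+r}\,d\xi .$$
The density of $\omega_R$ is in $L^{3/2}$ and $\log|a_u|\in L^3$, so we may transfer the Hilbert transform to $\omega_R$. It is classical that
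\begin{equation}\label{hilb}
{\rm p.v.}\!\int\frac{d\omega_R(r)}{\xi+r}=\frac{\sgn\xi}{\sqrt{\xi(\xi+R)}}\,\one_{\R\setminus[-R,0]}(\xi).
\end{equation}
By \eqref{unit}, $\log|a_u(\xi)|$ has the sign of $-\xi$, and \eqref{trace} follows. If $|\zeta_j|>R\ge r$, then $\arg(\zeta_j+r)\ge\arg(\zeta_j+|\zeta_j|)=\frac12\arg\zeta_j$. If $|\xi|>R$, then $\xi(\xi+R)\le2\xi^2$. This gives \eqref{tail}. The last assertion follows from the density of $\cP$ in $L^1\cap L^2$.
\end{proof}

\subsection{Potentials with small local mass}
We measure the mass at frequencies above $R$, and the mass at densities above $R$, by
\begin{gather*}
H_u(R)\eqdef\int_\R\frac{p^2|\hat u(p)|^2}{p^2+4R^2}\,dp=\frac R2\iint e^{-2R|x-y|}|u(x)-u(y)|^2dx\,dy,\\
G_u(R)\eqdef\int_\R\min\big(1,|u|^2/R\big)^2|u|^2dx .
\end{gather*}
They scale like $\cE_u$. For an interval $I$, we write $m_I=\int_I|u|^2$. A \emph{unit interval} is one of the form $[j,j+1)$, $j\in\mathbb Z$.

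On the imaginary axis, $a_u$ is a Fredholm determinant \cite{BP,HKV}:
\begin{equation}\label{det}
a_u(iR)=\det\big({\rm I}-iT^+T^-\big),\qquad T^+=\sqrt R\,(R-\partial_x)^{-1}u,\quad T^-=\sqrt R\,(R+\partial_x)^{-1}\bar u .
\end{equation}
With the convention $x_{2k+1}=x_1$, the explicit kernels of the resolvents give
\begin{equation}\label{trk}
\tr(T^+T^-)^k=R^k\!\!\int\limits_{x_1>x_2<x_3>\dots>x_{2k}<x_1}\!\!\!\!e^{-R\sum_j|x_j-x_{j+1}|}\,u(x_1)\bar u(x_2)\cdots u(x_{2k-1})\bar u(x_{2k})\,dx .
\end{equation}
In particular $\re\tr T^+T^-=\frac12M(u)-\frac12H_u(R)$. Therefore, as long as $\|T^\pm\|\le\frac12$,
\begin{equation}\label{phi}
\varphi_u(R)\eqdef\frac12H_u(R)-\im\sum_{k\ge2}\frac{i^k}k\tr(T^+T^-)^k
\end{equation}
is an argument of $\tilde a_u(iR)$. By continuity in time, it is conserved by any Schwartz solution along which this condition holds.

For $R=1$, one has
\begin{equation}\label{schatten}
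\|T^\pm\|^2\lesssim\sup_Im_I,\qquad\|T^\pm\|_q^q\lesssim\sum_Im_I^{q/2}\quad(q=2,4,6),
\end{equation}
where $I$ runs over the unit intervals. The first bound follows from $\sum_I\|f\|_{L^\infty(I)}^2\lesssim\|f\|_{H^1}^2$. The case $q=2$ is a direct computation, and the other cases follow by complex interpolation.

\begin{lemma}\label{lempert}
There exists $\eps_0>0$ such that, if $u\in L^1\cap L^2$ and $m_I\le\eps_0$ for all unit intervals, then $\|T^\pm\|\le\frac12$ for all $R\ge1$ and
\begin{equation}\label{pert}
\big|\varphi_u(1)-\tfrac12H_u(1)\big|\le\tfrac18H_u(1)+C\sum_Im_I^3 .
\end{equation}
If in addition $u\in\cP$, then $\varphi_u(1)\le C\cE_u(1)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{schatten} and scaling. Also by \eqref{schatten}, the terms $k\ge3$ in \eqref{phi} contribute $O(\sum m_I^3)$. Set $w_\pm(x)=2\int_0^\infty e^{-2y}u(x\pm y)\,dy$. Then $\|u-w_\pm\|_{L^2}^2=H_u(1)$ and $\|w_\pm\|_{L^6}^6\lesssim\sum m_I^3$, while \eqref{trk} gives
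$$\tr(T^+T^-)^2=\frac14\int_\R\bar u\,w_+^2\,\overline{w_-}\,dx .$$
The integrand would be real if $u$ and $w_-$ were replaced by $w_+$. So the imaginary part of this trace is $O\big(H_u(1)^{1/2}(\sum m_I^3)^{1/2}\big)$, and \eqref{pert} follows.

The rescaled form of \eqref{pert} shows that $\varphi_u(R)\to0$ as $R\to\infty$. If $u\in\cP$, we thus deduce from \eqref{fact} that
$$\varphi_u(1)=\sum_j\Arg(1+\zeta_j^2)+\frac12\int_\R\frac{\xi^2}{1+\xi^2}\,d\mu_u(\xi),$$
where $\Arg$ is the principal value. We have $\Arg(1+\zeta_j^2)\le C\min(1,|\zeta_j|^2)\arg\zeta_j$, the left-hand side being nonpositive when $\re\zeta_j\le0$. By \eqref{tail},
$$\varphi_u(1)\le C\int\min(1,|\zeta|^2)\,d\mu_u\le8C\int_0^1\cQ_u(\rho)\,\rho\,d\rho\le8C\,\cE_u(1).\qedhere$$
\end{proof}

\subsection{Comparison with a scalar problem}
Differentiating \eqref{KN} gives
\begin{equation}\label{second}
\psi''+\big(\zeta^2+\lambda^2|u|^2\big)\psi=\lambda U'\psi .
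\end{equation}
This suggests considering, for $0\le V\in L^1\cap L^2$, the scalar equation $\phi''+(\zeta^2+\zeta V)\phi=0$. Let $\phi$ be its solution which behaves like $e^{-i\zeta x}$ at $-\infty$, and let $a^0_V(\zeta)$ be the coefficient of $e^{-i\zeta x}$ in $\phi$ at $+\infty$. We denote by $\Theta_V^0(r)$ the argument of $e^{\frac i2\int V}a^0_V(-r)$ which is continuous in $V$ and vanishes for $V=0$, and we set $\cQ^0_V(R)=\int\Theta^0_V\,d\omega_R$.

We shall use the Jost--Pais formula, in the scalar and in the matrix case \cite{GM}. It states that, for an integrable potential $\mathcal V$ and $\im k>0$, the Fredholm determinant of $D^2+\mathcal V-k^2$ relative to $D^2-k^2$ equals the determinant of the coefficient of $e^{-ikx}$, at $+\infty$, in the solution which behaves like $e^{-ikx}\,{\rm I}$ at $-\infty$.

\begin{lemma}\label{lemscalar}
For $0\le V\in L^1\cap L^2$ and $0\le V_1\le V$,
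$$\int_0^\infty\cQ^0_V(R)_+\,dR\le\frac14\int_\R V^2,\qquad\Theta^0_V\le\Theta^0_{V_1}+\frac12\int_\R(V-V_1).$$
\end{lemma}

\begin{proof}
Let $v(x)=\frac12\int_{-\infty}^xV$ and write $\phi=\alpha e^{-i\zeta x-iv}+\beta e^{i\zeta x+iv}$. Variation of constants leads to the defocusing Zakharov--Shabat system
$$\alpha'=qe^{2i\zeta x}\beta,\qquad\beta'=\bar qe^{-2i\zeta x}\alpha,\qquad q=-\tfrac i2Ve^{2iv},$$
and $e^{\frac i2\int V}a_V^0=\alpha(+\infty)$. By Fatou's lemma, it suffices to prove the first bound for $V\in\cS(\R)$. It is then classical \cite{FT} that $\alpha(+\infty)$ has the form \eqref{fact} with no zeros, that $|a_V^0|\ge1$ on $\R$, and that
$$\int_\R\log|a_V^0|\,d\xi=\frac\pi2\int_\R|q|^2=\frac\pi8\int_\R V^2 .$$
By \eqref{hilb}, the half-line $\xi>0$ now gives a nonpositive contribution, so that
$$\cQ^0_V(R)\le\frac1\pi\int_{-\infty}^{-R}\frac{\log|a_V^0(\xi)|}{\sqrt{\xi(\xi+R)}}\,d\xi .$$
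Integration in $R$ yields the first bound.

By the Jost--Pais formula, $a_V^0(-r)$ is the determinant of $D^2+rV-r^2+i0$ relative to $D^2-r^2+i0$. The derivative of its argument in the direction of $f\ge0$ is
$$r\im\tr\sqrt f\,(D^2+rV-r^2+i0)^{-1}\sqrt f\le0 .$$
This gives the second bound.
\end{proof}

The next proposition compares the two problems, with an error that does not involve the amplitude of $u$. It combines two standard facts on spectral shift functions: they are bounded by the rank of the perturbation, and their second-order part is controlled by its Hilbert--Schmidt norm \cite{Ko}.

\begin{proposition}\label{propcomp}
For $u\in\cS(\R)$, $\chi\in C_c^3((\frac12,2))$ and $R>0$,
$$\Big|\int_0^\infty\big(\Theta_u+\Theta_{\bar u}-2\Theta^0_{|u|^2}\big)(r)\,\chi\Big(\frac rR\Big)\frac{dr}R\Big|\lesssim\|\chi\|_{C^3}\,H_u(R).$$
\end{proposition}

\begin{proof}
We may assume that $R=1$. Let $W=iU'$, which is Hermitian and anticommutes with $\sigma_3$. As in \eqref{second}, the solutions of $\psi'=(\mp ik\sigma_3+i\sqrt r\,U)\psi$ satisfy
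$$\big(D^2+r|u|^2+\sqrt r\,W\big)\psi=k^2\psi .$$
The two columns of the Jost matrix solution of this equation therefore solve the first-order systems with the upper and the lower sign, respectively. Exchanging the components turns the second system into the first one with potential $-\bar u$, and $a_{-\bar u}=a_{\bar u}$. At $k=-r$, the coefficient of $e^{-ikx}$ at $+\infty$ is thus ${\rm diag}(a_u(-r),a_{\bar u}(-r))$.

Put $\langle D\rangle=(1+D^2)^{1/2}$ and, for $\delta>0$,
$$L(r)=\langle D\rangle^{-1}\big(r^{-1}D^2+|u|^2-r+i\delta\big)\langle D\rangle^{-1},\qquad A=\langle D\rangle^{-1}W\langle D\rangle^{-1}.$$
The operator $A$ is self-adjoint and of trace class, and a computation in Fourier variables gives $\|A\|_2^2=2H_u(1)$. For $r>0$ and any self-adjoint trace class $B$, the operator $L(r)+B$ is invertible: it is a compact perturbation of an invertible multiplier, and its imaginary part is $\delta\langle D\rangle^{-2}>0$. Hence
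$$F_r(B)\eqdef\log\det\big({\rm I}+r^{-\frac12}BL(r)^{-1}\big)$$
has a unique continuous determination on the space of such $B$ with $F_r(0)=0$. We apply the Jost--Pais formula with $k^2=r^2-i\delta r$, and follow the arguments along the path $\tau u$, $0\le\tau\le1$. This gives, uniformly for $\frac12\le r\le2$,
\begin{equation}\label{ssf}
\big(\Theta_u+\Theta_{\bar u}-2\Theta^0_{|u|^2}\big)(r)=\lim_{\delta\to0}\im F_r(A).
\end{equation}

Let $c_0$ be a small absolute constant and $A'=A\one_{[-c_0,c_0]}(A)$. The rank of $A-A'$ is at most $2H_u(1)/c_0^2$. If a self-adjoint operator of rank one is added to $B$ along a segment, the determinant runs over a segment that avoids the origin, so its argument changes by less than $\pi$. Therefore
\begin{equation}\label{rank}
|\im F_r(A)-\im F_r(A')|\lesssim H_u(1).
\end{equation}

To estimate $F_r(A')$, we let $r=r_1-iy$ vary in the rectangle $\frac12\le r_1\le2$, $0\le y\le1$. There $\im r^{-1}\ge y/5$ and $|\im r^{-1/2}|\lesssim y$. If $c_0$ is small enough, the operators $L_\tau=L(r)+\tau r^{-1/2}A'$, $0\le\tau\le1$, thus satisfy $\im L_\tau\ge y/10$. They are invertible on the whole rectangle, with $\|L_\tau^{-1}\|\le10/y$. Since $A'$ anticommutes with $\sigma_3$ and $L(r)$ commutes with it, $\tr A'L(r)^{-1}=0$. By Taylor's formula in $\tau$,
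$$F_r(A')=-\frac1r\int_0^1(1-\tau)\tr\big(A'L_\tau^{-1}\big)^2d\tau .$$
The right-hand side is holomorphic near the rectangle and is $O(H_u(1)/y^2)$, uniformly in $\delta$. Extend $\chi$ to the rectangle by
$$\tilde\chi=\theta(y)\big(\chi(r_1)-iy\chi'(r_1)-\tfrac12y^2\chi''(r_1)\big),$$
where $\theta$ is a smooth cutoff equal to $1$ near $0$ and to $0$ near $1$. Then $|\bar\partial\tilde\chi|\lesssim y^2\|\chi\|_{C^3}$, and Stokes' formula yields $|\int F_r(A')\chi(r)\,dr|\lesssim\|\chi\|_{C^3}H_u(1)$. As we may take $\chi$ real, the result follows from \eqref{ssf} and \eqref{rank}.
\end{proof}

\section{Proof of the upper bounds}\label{sec3}

\subsection{Strategy of proof}
We compare the conserved quantity $\cE_u(R)$ with explicit norms of $u$, from both sides, with absolute constants. The lower bound, $H_u(R)+G_u(R)\lesssim\cE_u(R)$, will be applied at time $t$. To prove it, we cut out the intervals of length $1/R$ on which the mass is not small. Each of them contributes to $\cE_u(R)$ in proportion to its mass, and by Lemma~\ref{lempos} the other pieces cannot cancel this contribution. These other pieces are then treated by Lemma~\ref{lempert}. The upper bound will be applied at time $0$, and comes from Proposition~\ref{propcomp}. The theorems follow by integration in $R$.

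\subsection{Lower bounds for the conserved quantity}
We first control the concentration of mass. The error $\pi/2$ per cut in \eqref{cut} is too large for this purpose, and we reduce it by averaging over many scales.

\begin{lemma}\label{lemconc}
Let $0<\eps<1$, $R>0$ and $u\in L^1\cap L^2$. If $I_1,\dots,I_n$ are disjoint intervals of length at most $1/R$ such that $m_{I_i}\ge\eps$ for all $i$, then
$$\sum_{i=1}^nm_{I_i}\le C_\eps\,\cE_u(R).$$
\end{lemma}

\begin{proof}
By scaling and approximation (with $\eps/2$ in place of $\eps$), we may assume that $R=1$ and $u\in\cP$. Let $\Lambda\ge1$ be a large number, $\rho_0=e^{-\Lambda}$, and consider the probability measure
$$\nu=\frac1\Lambda\int_{\rho_0}^1\omega_\rho\,\frac{d\rho}\rho$$
on $[0,1]$. Since $\int_r^\infty\rho^{-1}(\rho-r)^{-1/2}d\rho=\pi r^{-1/2}$ and $\omega_\rho([0,\rho_0])\le(\rho_0/\rho)^{1/2}$, we have
\begin{equation}\label{nu}
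d\nu\le\frac{dr}{\Lambda r},\qquad\nu([0,\rho_0])\le\frac2\Lambda,\qquad\int\sqrt r\,d\nu\le\frac2\Lambda .
\end{equation}

Cut $u$ at the endpoints of the intervals $I_i$. This produces at most $2n+1$ pieces $u_k\in\cP$. By Lemma~\ref{lempos}, $\int\Theta_{u_k}d\nu\ge0$ for each of them. If $u_k=u\one_{I_i}$, then $\|u_k\|_{L^1}\le m_{I_i}^{1/2}$. So \eqref{short} and \eqref{nu} give
$$\int\Theta_{u_k}d\nu\ge\frac12m_{I_i}-\frac2\Lambda m_{I_i}^{1/2}\ge\frac14m_{I_i},$$
provided that $\Lambda\ge8\eps^{-1/2}$. Since $\int\Theta_u\,d\nu\le C_\Lambda\cE_u(1)$, we infer from \eqref{cut} that
\begin{equation}\label{conc1}
\frac14\sum_im_{I_i}\le C_\Lambda\cE_u(1)+\frac\pi2\sum_k\int\gamma_{u_k}d\nu .
\end{equation}

Set $\mathfrak m_k=\mu_{u_k}(\{|\zeta|>\rho_0\})$. By \eqref{gamma}, \eqref{nu} and the Cauchy--Schwarz inequality,
$$\int\gamma_{u_k}d\nu\le\frac2\Lambda+\Big(\frac{\pi\mathfrak m_k}\Lambda\Big)^{\frac12}\lesssim\frac{1+\mathfrak m_k}{\sqrt\Lambda}.$$
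On the other hand, \eqref{tail} and the second bound in \eqref{cut} show that, for every $\rho\le\rho_0$,
$$\sum_k\mathfrak m_k\le4\sum_k\cQ_{u_k}(\rho)\le4\cQ_u(\rho)+4\pi n .$$
Averaging in $\rho$, we get $\sum_k\mathfrak m_k\le C_\Lambda\cE_u(1)+4\pi n$. Thus \eqref{conc1} becomes
$$\sum_im_{I_i}\le C_\Lambda\cE_u(1)+C\Lambda^{-\frac12}n,$$
with $C$ absolute. As $n\le\eps^{-1}\sum_im_{I_i}$, the last term is absorbed once $\Lambda\ge4C^2\eps^{-2}$.
\end{proof}

Let $\eps\le\eps_0$ be a small absolute constant, to be fixed below. We consider the dyadic intervals $[j2^l,(j+1)2^l)$, $l\ge0$, and call them \emph{heavy} if their mass is at least $\eps$, and \emph{light} otherwise. Let $n_l$ be the number of heavy intervals of length $2^l$, and set
$$Z=\sum_{l\ge0}4^{-l}n_l,\qquad B=\sum_{I\text{ heavy},\,|I|=1}m_I,\qquad N=\sum_{I\text{ light},\,|I|=1}m_I^3 .$$

\begin{lemma}\label{lemGN}
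With constants independent of $\eps$,
$$N\lesssim\eps^2H_u(1)+Z,\qquad G_u(1)\lesssim H_u(1)+N+B .$$
\end{lemma}

\begin{proof}
Let $e_j=\|u\|_{L^2(j,j+1)}$. Then $\sum_j|e_{j+1}-e_j|^2\le\|u(\cdot+1)-u\|_{L^2}^2\lesssim H_u(1)$. Each light unit interval lies in a maximal light dyadic interval $J$, or in a half-line $J$ which is an increasing union of light intervals. Let $d_J^2$ be the part of the above sum involving only unit intervals contained in $J$. Since $m_J\le\eps$, we have $\max_Je_j^2\le\eps|J|^{-1}+2\eps^{1/2}d_J$, and hence
$$\sum_{[j,j+1)\subset J}e_j^6\le2\eps^3|J|^{-2}+8\eps^2d_J^2 .$$
A bounded $J$ has a heavy parent, so $\sum_J|J|^{-2}\le8Z$. This proves the first bound.

If $u_I$ is the mean of $u$ on a unit interval $I$, then $\min(|u|^2,|u|^6)\lesssim|u-u_I|^2+m_I^3$ on $I$. Since $\sum_I\int_I|u-u_I|^2\lesssim H_u(1)$, the second bound follows.
\end{proof}

\begin{proposition}\label{proplow}
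For all $u\in L^1\cap L^2$ and $R>0$,
\begin{equation}\label{low}
H_u(R)+G_u(R)\lesssim\cE_u(R).
\end{equation}
Furthermore, there is an absolute constant $\delta_0>0$ such that any Schwartz solution with $\cE_{u_0}(R_*)\le\delta_0$ satisfies
\begin{equation}\label{high}
H_{u(t)}(R)+G_{u(t)}(R)\lesssim H_{u_0}(R)+(R_*/R)^2,\qquad R\ge R_*,\quad t\in\R .
\end{equation}
\end{proposition}

\begin{proof}
We rescale so that $R=1$. To prove \eqref{low}, we may assume that $u\in\cP$. By Lemmas~\ref{lemconc} and~\ref{lempos}, $n_l\le C_\eps\cE_u(2^{-l})\le C_\eps2^{3l/2}\cE_u(1)$. Hence
\begin{equation}\label{ZB}
n_0+Z+B\le C_\eps\,\cE_u(1).
\end{equation}
Cut $u$ at the endpoints of the heavy unit intervals, and let $v_k$ be the pieces lying outside these intervals. For given $x,y$, at most two of the differences $v_k(x)-v_k(y)$ are nonzero. Therefore $H_u(1)\lesssim B+\sum_kH_{v_k}(1)$. Lemma~\ref{lempert} applies to each $v_k$, so that
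$$\sum_kH_{v_k}(1)\lesssim\sum_k\cE_{v_k}(1)+N\lesssim\cE_u(1)+n_0+N .$$
In the last step we used \eqref{cut} and the nonnegativity of $\cE$ for the heavy pieces. By Lemma~\ref{lemGN} and \eqref{ZB},
$$H_u(1)\le C_\eps\,\cE_u(1)+C\eps^2H_u(1),$$
with $C$ independent of $\eps$. For $\eps$ small, the last term is absorbed. The bound for $G_u(1)$ then follows from Lemma~\ref{lemGN}.

We turn to \eqref{high}, where now $R_*\le1$. If $\delta_0$ is small enough in terms of $\eps$, Lemma~\ref{lemconc} and the conservation of $\cE$ show that, at all times, $n_l=0$ for $2^l\le1/R_*$. For the other values of $l$, they give $n_l\le(2^lR_*)^{3/2}$. Thus $B=0$ and $Z\lesssim R_*^2$. By Lemmas~\ref{lempert} and~\ref{lemGN}, for $\eps$ small,
$$\big|\varphi_{u(t)}(1)-\tfrac12H_{u(t)}(1)\big|\le\tfrac14H_{u(t)}(1)+CR_*^2 .$$
As $\varphi_{u(t)}(1)$ is conserved, $H_{u(t)}(1)\le3H_{u_0}(1)+CR_*^2$. Lemma~\ref{lemGN} again gives the bound for $G_{u(t)}(1)$.
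\end{proof}

\subsection{Upper bounds for the conserved quantity}

\begin{proposition}\label{propup}
For $u\in\cS(\R)$ and $R>0$,
\begin{equation}\label{up}
\cE_u(R)\lesssim\int_\R\min(1,|p|/R)^{\frac12}|\hat u(p)|^2dp+\cE^0_u(R),
\end{equation}
where $\cE_u^0$ is a nonnegative function satisfying
\begin{equation}\label{E0}
\cE_u^0(R)\lesssim\int_\R\min(1,|u|^2/R)\,|u|^2dx\qquad\text{and}\qquad\int_0^\infty\cE_u^0(R)\,dR\lesssim\|u\|_{L^4}^4 .
\end{equation}
\end{proposition}

\begin{proof}
Set $\cE_u^0(R)=R^{-3/2}\int_0^{2R}\cQ^0_{|u|^2}(\rho)_+\,\rho^{1/2}d\rho$. The second bound in \eqref{E0} follows from Lemma~\ref{lemscalar} and Fubini's theorem. The same lemma with $V_1=\min(|u|^2,R)$ gives
$$\cE_u^0(R)\lesssim\frac1R\int_\R V_1^2+\int_\R(|u|^2-R)_+,$$
which is the first bound.

To prove \eqref{up}, take $R=1$. Let $0\le\theta\le1$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Since $\cQ_u$ and $\cQ_{\bar u}$ are nonnegative,
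$$\cE_u(1)\le\int_0^\infty(\cQ_u+\cQ_{\bar u})(\rho)\,\rho^{\frac12}\theta(\rho)\,d\rho\le2\cE_u^0(1)+\int_0^2\big(\Theta_u+\Theta_{\bar u}-2\Theta^0_{|u|^2}\big)(r)\,w(r)\,dr,$$
where
$$w(r)=\frac1{\pi\sqrt r}\int_0^\infty(r+y)^{\frac12}\theta(r+y)\,\frac{dy}{\sqrt y}.$$
The function $w$ vanishes for $r\ge2$, and $|w^{(j)}(r)|\lesssim r^{-\frac12-j}$ for $0\le j\le3$. Hence $w(r)=\sum_\rho\rho^{-1/2}\chi_\rho(r/\rho)$, where $\rho\le4$ is dyadic and the $\chi_\rho$ are bounded in $C^3_c((\frac12,2))$. By Proposition~\ref{propcomp}, the last integral is bounded by a multiple of
$$\sum_{\rho\le4}\rho^{\frac12}H_u(\rho)\lesssim\int_\R\min(1,|p|)^{\frac12}|\hat u(p)|^2dp .\qedhere$$
\end{proof}

\subsection{End of the proof of the upper bounds}
By the continuity of the flow on $L^2$ and Fatou's lemma, it suffices to consider Schwartz solutions. We shall use the elementary fact that, for $0<2s<\alpha$, $y>0$ and $0<R\le\infty$,
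\begin{equation}\label{elem}
\int_0^R\min(1,y/\rho)^\alpha\rho^{2s-1}d\rho\simeq\min(y,R)^{2s}.
\end{equation}

\subsubsection{Proof of \eqref{two}}
Let $0<s<\frac14$. We integrate \eqref{low}, \eqref{up} and the first bound in \eqref{E0}, using \eqref{elem} with $\alpha=2,\frac12,1$ respectively. This gives
$$X_{s,R}(u)\simeq\int_0^R\cE_u(\rho)\,\rho^{2s-1}d\rho,$$
and the right-hand side is conserved. For $L^2$ data, the case $R=\infty$ follows from the case $R<\infty$ by monotone convergence.

\subsubsection{Proof of \eqref{main} for $s<1$}
We shall prove the stronger estimate
\begin{equation}\label{mainX}
X_s(u(t))\lesssim\|u_0\|_{\dot H^s}^2+R_0^{2s},\qquad R_0\eqdef\|u_0\|_{\dot H^\sigma}^{1/\sigma},\qquad0<s<1 .
\end{equation}
Let $s'=\min(s,\frac12)$, so that $\sigma=s'/(2s'+1)$. By the Sobolev embedding $\dot H^\sigma\subset L^{4s'+2}$, we have $\|u_0\|_{L^{4s'+2}}^{4s'+2}\lesssim R_0^{2s'}$. Hence \eqref{E0} implies that
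$$\cE^0_{u_0}(R)\lesssim(R_0/R)^{2s'},\qquad\int_0^\infty\cE^0_{u_0}(R)\,R^{2s'-1}dR\lesssim R_0^{2s'}.$$
For the integral, we used the first bound in \eqref{E0} if $s'<\frac12$, and the second one if $s'=\frac12$. Since $2\sigma\le\frac12$, \eqref{up} gives
$$\cE_{u_0}(R)\lesssim(R_0/R)^{2\sigma}+\cE^0_{u_0}(R).$$
Therefore $\cE_{u_0}(R_*)\le\delta_0$ for $R_*=C_sR_0$. As $\sigma<s$ and $s'\le s$, we also have $\int_0^{R_*}\cE_{u_0}(R)R^{2s-1}dR\lesssim R_0^{2s}$. Now, by \eqref{elem},
$$X_s(u(t))\simeq\int_0^\infty\big(H_{u(t)}(R)+G_{u(t)}(R)\big)R^{2s-1}dR .$$
We use \eqref{low} for $R\le R_*$ and \eqref{high} for $R\ge R_*$, and \eqref{mainX} follows.

\subsubsection{Proof of \eqref{main} for $s\ge1$}
Rescale the solution so that $\|u_0\|_{\dot H^s}^{1/s}+\|u_0\|_{\dot H^{1/4}}^4=\eta$, where $\eta$ is a small constant depending on $s$. By interpolation, $u_0$ is small in $\dot H^{1/2}$ and $\dot H^{3/4}$. By \eqref{mainX}, $u(t)$ remains small in $L^4\cap\dot H^{1/2}\cap\dot H^{3/4}$, and thus in $L^\infty$. Proposition~\ref{propapp} then gives $\|u(t)\|_{\dot H^s}\lesssim1$. Undoing the scaling, we obtain \eqref{main}.

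\medskip
Finally, by interpolation,
$$\|u_0\|_{\dot H^\sigma}^{s/\sigma}\le M(u_0)^{\frac12(\frac s\sigma-1)}\|u_0\|_{\dot H^s}=M(u_0)^{\beta(s)}\|u_0\|_{\dot H^s},$$
so that \eqref{main} implies the upper bound in \eqref{sharp}.

\section{Optimality}\label{sec4}

Since $K_s(m)\ge1$, we only have to consider large $m$ in \eqref{sharp}.

\subsection{Dispersion of a large bump}
We show that $K_s(m)\gtrsim m^s$ for every $s>0$. Take $u_0=A/\cosh x$ with $2A^2=m$, so that $M(u_0)=m$ and $\|u_0\|^2_{\dot H^s}\simeq m$. For this potential, \eqref{KN} is the problem solved by Satsuma and Yajima \cite{SY}, with amplitude $A\lambda$. Their formula, which is analytic in the amplitude, reads
$$a_{u_0}(\lambda^2)=\frac{\Gamma(\frac12-i\lambda^2)^2}{\Gamma(\frac12-i\lambda^2+A\lambda)\,\Gamma(\frac12-i\lambda^2-A\lambda)}.$$
Let $\lambda=\lambda'+i\lambda''$ with $\lambda',\lambda''\ge0$. The number $\frac12-i\lambda^2+A\lambda$ has positive real part. If $\frac12-i\lambda^2-A\lambda$ is real, then $\lambda''(\lambda''-A)=\lambda'^2$, so that $\lambda=0$ or $\lambda''\ge A$. This number is then equal to $\frac12+\lambda'(2\lambda''-A)>0$. Hence $a_{u_0}$ has no zero in the closed upper half-plane.

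For Schwartz data with this property, it is proved in \cite{LPS,JLPS1}\footnote{These papers give the asymptotics, of size $t^{-1/2}$, for a gauge transform of $u$ which has the same modulus.} that $\sup_{|x|\le ct}|u(t,x)|\to0$ as $t\to+\infty$, for every $c>0$. On the other hand, $u(t)$ is bounded in $H^1$, and the identity
$$\partial_t|u|^2+\partial_x\big(2\im(\bar uu_x)+\tfrac32|u|^4\big)=0$$
gives $\|xu(t)\|_{L^2}\le C_A(1+t)$. The mass in $|x|\ge ct$ is therefore at most $C_A/c^2$ for $t\ge1$. It follows that $\|u(t)\|_{L^q}\to0$ for all $2<q<\infty$.

Let $s_0=\min(s,\frac18)$. By \eqref{two}, for $t$ large,
$$\|u(t)\|^2_{\dot H^{s_0}}\gtrsim\|u_0\|_{L^{4s_0+2}}^{4s_0+2}\simeq m^{1+2s_0}.$$
By H\"older's inequality, $\|u(t)\|_{\dot H^s}^2\ge m\big(\|u(t)\|_{\dot H^{s_0}}^2/m\big)^{s/s_0}\gtrsim m^{1+2s}$, as claimed.

\subsection{Collision of many solitons}
We recall the B\"acklund transformation \cite{St,XHW,PSS}, with the sign convention of \cite{BP}. Let $v$ be a smooth solution of \eqref{dnls}, and let $\lambda_j$ lie in the open first quadrant. Let $\eta\ne0$ solve both equations of the Lax pair of $v$ at $\lambda=\lambda_j$, and set
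$$d=\lambda_j|\eta_1|^2+\bar\lambda_j|\eta_2|^2,\qquad G=\frac{\bar d}d,\qquad S=2i(\lambda_j^2-\bar\lambda_j^2)\frac{\eta_1\bar\eta_2}d .$$
Then $G(Gv-S)$ solves \eqref{dnls}, and the matrix
$$\mathsf D_j(\lambda)={\rm I}-\frac1{|\lambda_j|^2}\begin{pmatrix}G\lambda^2&\frac i2S\lambda\\[2pt]\frac i2\bar S\lambda&\bar G\lambda^2\end{pmatrix}$$
maps the solutions of the Lax pair of $v$ to those of the new potential.

Starting from $v=0$, we apply this transformation $N$ times, with $\lambda_j^2=\zeta_j=i+j/N$. At each step we choose $\eta=(1,1)$ at $(t,x)=(0,0)$. At this point $G=1$ and $S=-4\im\lambda_j$. The resulting solution $u$ thus satisfies
\begin{equation}\label{peak}
u(0,0)=4\sum_{j=1}^N\im\lambda_j\gtrsim N .
\end{equation}
At the same point, $\mathsf D_j(\lambda)$ has the eigenvectors $(1,\pm1)$, with eigenvalues $(1\pm\lambda/\bar\lambda_j)(1\mp\lambda/\lambda_j)$. Hence the vector $\eta$ used at step $j$ is a multiple of
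$$\mathsf D_{j-1}(\lambda_j)\cdots\mathsf D_1(\lambda_j)\,\big(e^{-i\theta_j},e^{i\theta_j}\big),\qquad\theta_j=\zeta_jx+2\zeta_j^2t .$$
So $u$ is a classical $N$-soliton with eigenvalues $\zeta_j$ \cite{St,XHW}. It is a smooth function of the $N$ points $e^{2i\theta_j}$ of the Riemann sphere. This function vanishes when all the points are at $0$ or $\infty$, and reduces to a single soliton when all but one are. The speeds $-4\re\zeta_j$ being distinct, $u(t)$ splits as $t\to-\infty$, in every $H^s$, into $N$ exponentially localized solitons that move apart. Their eigenvalues lie in a fixed compact subset of $\C_+$. Consequently, there is a time $t_0$ such that
\begin{equation}\label{apart}
\|u(t_0)\|_{H^{s+1}}^2+X_s(u(t_0))\lesssim N .
\end{equation}
In particular $M(u)\lesssim N$. Applying \eqref{mainX} and \eqref{main} with datum $u(t_0)$, we get
\begin{equation}\label{atzero}
\|u(0)\|_{L^4}^4\lesssim N^2,\qquad\|u(0)\|_{\dot H^1}\lesssim N^2 .
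\end{equation}

\subsubsection{End of the proof of Theorem~\ref{th1}}
For $s>\frac12$ and $R>0$, Bernstein's inequalities give
$$\|f\|_{L^\infty}\lesssim R^{\frac14}\|f\|_{L^4}+R^{\frac12-s}\|f\|_{\dot H^s}.$$
We take $f=u(0)$ and $R=cN^2$ with $c$ small. Then \eqref{peak} and \eqref{atzero} yield $\|u(0)\|_{\dot H^s}\gtrsim N^{2s}$. In view of \eqref{apart}, $K_s(CN)\gtrsim N^{2s-\frac12}$. Together with the previous subsection, this proves the lower bound in \eqref{sharp}.\qed

\subsubsection{End of the proof of Theorem~\ref{th2}}
By \eqref{peak} and \eqref{atzero}, $|u(0,x)|\gtrsim N$ for $|x|\le cN^{-2}$. Thus $X_s(u(0))\gtrsim N^{4s}$, which by \eqref{apart} settles the case $s>\frac14$.

For $s=\frac14$, we prove that $X_{1/4}(u(0))\gtrsim N\log N$. Let $v=u(0)\one_{\R_-}$. Multiplication by $\one_{\R_-}$ is bounded on $\dot H^{1/4}$, so it suffices to bound $X_{1/4}(v)$ from below. As $x\to-\infty$, $\mathsf D_j$ tends to ${\rm diag}(1-\zeta/\bar\zeta_j,1-\zeta/\zeta_j)$. The Jost solution of $u(0)$ is therefore
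$$\prod_j(1-\zeta/\bar\zeta_j)^{-1}\,\mathsf D_N\cdots\mathsf D_1\,(e^{-i\zeta x},0),$$
and its first component at $x=0$ is
$$a_v(\lambda^2)=\frac12\prod_j\frac{1-\lambda/\lambda_j}{1-\lambda/\bar\lambda_j}+\frac12\prod_j\frac{1+\lambda/\lambda_j}{1+\lambda/\bar\lambda_j}.$$
For $\lambda=e^{i\pi/4}\sqrt R$ and $R\ge1$, the first product has modulus at most $1$, and the second one has modulus at least $\exp(cN/\sqrt R)$. Hence $\log|a_v(iR)|\gtrsim N/\sqrt R$ for $1\le R\le c'N^2$.

On the other hand, we claim that
\begin{equation}\label{loga}
\log|a_v(iR)|\lesssim\int_\R\min(1,|p|/R)\,|\hat v(p)|^2dp+\int_\R\min(1,|v|^2/R)\,|v|^2dx .
\end{equation}
Take $R=1$, and let $z_j$ be the eigenvalues of $iT^+T^-$ in \eqref{det}. We have $\log|1-z|\le-\re z+Cf(|z|)$ with $f(y)=y^2/(1+y)$, and
$$\Big|\re\sum_jz_j\Big|=|\im\tr T^+T^-|\le\int_\R\frac{|p|\,|\hat v(p)|^2}{p^2+4}\,dp .$$
Split $T^\pm=T_1^\pm+T_2^\pm$ according to $v=v\one_{|v|>1}+v\one_{|v|\le1}$. By the inequalities of Weyl and Fan \cite{Si},
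$$\sum_jf(|z_j|)\lesssim\sum_\pm\big(\|T_1^\pm\|_2^2+\|T_2^\pm\|_4^4\big),$$
and \eqref{schatten} gives \eqref{loga}. Integrating \eqref{loga} against $R^{-1/2}dR$ over $[1,c'N^2]$, we conclude by \eqref{elem} that $N\log N\lesssim X_{1/4}(v)$.\qed

\appendix
\section{Propagation of higher regularity}\label{app}

The following estimate is of the same nature as those of \cite{KT,BLP}. We give a proof because we need constants that do not involve the $L^2$ norm.

\begin{proposition}\label{propapp}
Let $s\ge1$. There exists $\delta>0$ such that any Schwartz solution with
$$\sup_t\big(\|u(t)\|_{L^4}+\|u(t)\|_{L^\infty}+\|u(t)\|_{\dot H^{1/2}}\big)\le\delta$$
satisfies $\sup_t\|u(t)\|_{\dot H^s}\lesssim1+\|u_0\|_{\dot H^s}$.
\end{proposition}

\begin{proof}
Fix an integer $n>s$. Since $\|T^\pm\|\le R^{-1/2}\delta$, the quantity $g(h)=\varphi_{u(t)}(1/h)$ is defined and independent of $t$ for $0<h\le\sqrt n$. We apply to it the operator
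$$\Delta g(h)\eqdef\sum_{j=1}^n(-1)^{j+1}\binom njg(\sqrt j\,h),\qquad0<h\le1,$$
which annihilates $h^2,h^4,\dots,h^{2n-2}$. The quadratic term of \eqref{phi} contributes
\begin{equation}\label{quad}
\frac12\int_\R\prod_{j=1}^n\frac{jh^2p^2}{4+jh^2p^2}\,|\hat u(p)|^2dp\simeq\int_\R\min(1,h|p|)^{2n}|\hat u(p)|^2dp .
\end{equation}

Consider now the term of order $k\ge2$. Substituting $x_j=x+hy_j$, with $y_{2k}=0$, in \eqref{trk}, we get $\tr(T^+T^-)^k=h^{k-1}J_k[u](h)$, where
$$J_k[u](h)=\int_{\mathcal C_k}e^{-\ell(y)}F_k[u](hy)\,dy,\qquad F_k[u](y)=\int_\R u(x+y_1)\bar u(x+y_2)\cdots\bar u(x+y_{2k})\,dx .$$
Here $\mathcal C_k\subset\R^{2k-1}$ is a cone and $\ell(y)=\sum_j|y_j-y_{j+1}|$. This formula defines $J_k[u](h)$ for all real $h$, and a cyclic shift of the variables shows that $J_k[u](-h)=\overline{J_k[u](h)}$. Hence $\im\big(i^kh^{k-1}J_k[u](h)\big)$ is an even function of $h$ which vanishes at $0$.

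Let $u_{\le N}$ be the smooth Littlewood--Paley truncations, with $\hat u_{\le N}=\hat u$ on $[-N,N]$ and $\hat u_{\le N}=0$ outside $[-2N,2N]$. We write $F_k[u]=\sum_{N=1,2,4,\dots}F_{k,N}$, with $F_{k,1}=F_k[u_{\le1}]$ and $F_{k,N}=F_k[u_{\le N}]-F_k[u_{\le N/2}]$. We denote by $g_{k,N}(h)$ the corresponding parts of $\im\big(i^kh^{k-1}J_k[u](h)\big)$; they are also even and vanish at $0$.

By H\"older's inequality, $\|F_{k,1}\|_{L^\infty}\le(C\delta)^{2k}$. For $N\ge2$, $F_{k,N}$ is a sum of $2k$ integrals, each containing a factor with frequencies $|p|\ge N/2$. Such an integral vanishes if all the other factors are replaced by their truncations at frequency $N/(16k)$. Making these replacements one at a time, we obtain
$$\|F_{k,N}\|_{L^\infty}\le4k^2(C\delta)^{2k-2}\int_{|p|\ge N/(16k)}|\hat u(p)|^2dp .$$
The function $h\mapsto F_{k,N}(hy)$ has its spectrum in $[-4kN\ell(y),4kN\ell(y)]$, and $\int e^{-\ell/2}dy\le C^k$. By Bernstein's inequality,
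$$|g_{k,N}^{(l)}(h)|\le C^kN^l\|F_{k,N}\|_{L^\infty}\qquad\text{for }l\le2n,\ |h|\le\sqrt n .$$
Taylor's formula then gives $|\Delta g_{k,N}(h)|\le C^k\min(1,Nh)^{2n}\|F_{k,N}\|_{L^\infty}$. Consequently, for $\delta$ small,
$$\sum_{k\ge2}\sum_N\int_0^1|\Delta g_{k,N}(h)|\,\frac{dh}{h^{1+2s}}\le\sum_{k\ge2}C^k\sum_NN^{2s}\|F_{k,N}\|_{L^\infty}\lesssim\delta^2\big(1+\|u\|_{\dot H^s}^2\big).$$
We integrate \eqref{quad} against the same measure and use the conservation of $\Delta g$. This yields
$$\int_{|p|\ge1}|p|^{2s}|\hat u(t,p)|^2dp\lesssim1+\|u_0\|_{\dot H^s}^2+\delta^2\|u(t)\|_{\dot H^s}^2 .$$
The frequencies $|p|\le1$ are controlled by the $\dot H^{1/2}$ norm, and the last term is absorbed for $\delta$ small.
\end{proof}

\end{document}
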